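# Morita equivalence of star products from one Leibniz rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bursztyn, Dolgushev and Waldmann proved that twisting a star product by a line bundle changes its Kontsevich class by the gauge transformation with the curvature form. We give a short proof. One linear differential equation defines operators $P_{\alpha\beta}$ on the overlaps of a cover. A Leibniz rule shows that they satisfy
$$P_{\alpha\beta}f *_0 P_{\beta\gamma}g=P_{\alpha\gamma}(f*_1g),$$
and the Morita bimodule is read off from this identity. We also give a short proof of their comparison of Kontsevich and Fedosov classes.

## 1. Introduction

### 1.1 Conventions

Let $M$ be a smooth manifold, not necessarily compact. Functions and tensors are complex valued. A *formal Poisson structure* is a series $\pi\in\hbar\,\Gamma(\wedge^2TM)[[\hbar]]$ with $[\pi,\pi]=0$. We write
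$$\{f,g\}=\pi(df,dg),\qquad \pi^\sharp\xi=i_\xi\pi,\qquad X_f=\pi^\sharp df .$$
For a closed 2-form $B$ put $B^\sharp X=i_XB$. The gauge transform $\mathfrak a(B,\pi)$, a formal version of the operation in [SW], is defined by
$$\mathfrak a(B,\pi)^\sharp=\pi^\sharp(1+B^\sharp\pi^\sharp)^{-1}.$$

A *formality morphism* is a $\mathbb C[[\hbar]]$-linear $L_\infty$-morphism $\mathcal K=(\mathcal K_n)$ from polyvector fields to normalized polydifferential operators which induces the Hochschild–Kostant–Rosenberg isomorphism in cohomology. In particular, $\mathcal K_1$ is the identity on functions and on vector fields.

We use two standard consequences of the $L_\infty$-relations ([K1]; [D2, Proposition 1]). First,
$$f*_\pi g=fg+\sum_{n\ge1}\frac1{n!}\,\mathcal K_n(\pi,\dots,\pi)(f,g)$$
is a star product. Second, the tangent map
$$Q(u)=\sum_{n\ge0}\frac1{n!}\,\mathcal K_{n+1}(\pi,\dots,\pi,u)$$
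intertwines $[\pi,\cdot\,]$ with the Hochschild differential of $*=*_\pi$. For a function $c$ and a vector field $v$, with $V=Q(v)$, this says
$$Q(X_c)=[Q(c),\,\cdot\,]_*,\tag{1}$$
$$Q(-\mathcal L_v\pi)(a,b)=Va*b+a*Vb-V(a*b).\tag{2}$$

We call $\mathcal K$ *local* if the $\mathcal K_n$ are maps of sheaves, and *unital* if $\mathcal K_n(\dots,1)=0$ for $n\ge2$. The morphism used in [BDW] is Dolgushev's globalization of Kontsevich's morphism. Section 3 checks that it has both properties.

Finally, we recall the definition of the action $\Phi$ of line bundles on classes of star products [BW1, B]. One has $\Phi_L[*]=[*']$ when $\Gamma(L)[[\hbar]]$ has a $(*',*)$-bimodule structure such that:

- both actions reduce to multiplication modulo $\hbar$;
- the left action identifies $(C^\infty(M)[[\hbar]],*')$ with the endomorphism algebra of the right module.

### 1.2 The theorem

**Theorem A** ([BDW, Theorem 3.11]). *Let $\mathcal K$ be the Kontsevich–Dolgushev morphism, or any local unital formality morphism. Let $\pi$ be a formal Poisson structure, and let $B$ be the curvature of a connection on a complex line bundle $L$. Then $\mathfrak a(B,\pi)$ is a formal Poisson structure, and*
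$$\Phi_L[*_\pi]=[*_{\mathfrak a(B,\pi)}].$$

Adding a 1-form to the connection changes $B$ by an arbitrary exact form. So $B$ may be any representative of the curvature class, which [BDW] writes as $2\pi i\,c_1(L)$. By [B], the action $\Phi$ and diffeomorphisms generate Morita equivalence of star products. Theorem A is therefore the result that expresses Morita equivalence in terms of Kontsevich classes.

### 1.3 Previous work

Bursztyn [B] computed $\Phi$ semiclassically. Bursztyn and Waldmann [BW2] settled the symplectic case in terms of the Deligne–Fedosov class; see also [W]. Jurčo, Schupp and Wess [JSW1, JSW2] quantized the Moser path $\mathfrak a(tB,\pi)$. Taking globalization for granted, they found the general statement and described the bimodule by deformed transition functions. Related transport constructions appear in the work of Kontsevich [K2] and Ševera [S] on stacks of algebras.

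The only complete proof of Theorem A that I know is the one in [BDW, §3]. It constructs local equivalences $T_\alpha$ from one differential equation. It then constructs transition functions $G_{\alpha\beta}$ from a second equation, whose coefficients involve $T_\alpha$. Four separate arguments, each deriving a differential equation and invoking uniqueness, show that

- $T_\alpha$ is multiplicative;
- $T_\alpha T_\beta^{-1}=\operatorname{Ad}G_{\alpha\beta}$;
- $G_{\alpha\beta}*G_{\beta\alpha}=1$;
- $G_{\alpha\beta}*G_{\beta\gamma}*G_{\gamma\alpha}=1$.

A further criterion compares these data with deformed trivializations whose existence is taken from [BW2].

### 1.4 What is new

The contribution is the proof. We keep the Moser path and its quantized generators from [JSW1, JSW2, BDW]; this is Step 1 below.

The new ingredient is the operator $D_{\alpha\beta}$ in (7), together with its Leibniz rule (9). It replaces the two constructions and four verifications above by one construction and one verification. No $T_\alpha$ or $G_{\alpha\beta}$ has to be inverted or differentiated.

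The bimodule is then given by a formula, so we need neither the comparison criterion nor an existence theorem for deformed trivializations. We also avoid Courant brackets and the theory of homotopies of formal Poisson structures. No result of [BDW] is used.

## 2. Proof of Theorem A

Choose a locally finite good cover $(U_\alpha)$ and trivialize $L$ on it. A section $s$ has components $s_\alpha=g_{\alpha\beta}s_\beta$. Write $g_{\alpha\beta}=e^{c_{\alpha\beta}}$, with $c_{\alpha\alpha}=0$. The connection is $d+\theta_\alpha$ on $U_\alpha$, and
$$d\theta_\alpha=B,\qquad \theta_\beta-\theta_\alpha=dc_{\alpha\beta},\qquad c_{\alpha\beta}+c_{\beta\gamma}=c_{\alpha\gamma}+z_{\alpha\beta\gamma}.\tag{3}$$
Here the $z_{\alpha\beta\gamma}$ are constants with $e^{z_{\alpha\beta\gamma}}=1$.

### Step 1. Local derivations

Put $\pi_t=\mathfrak a(tB,\pi)$. Every term of $\pi_t^\sharp=\sum_n(-t)^n\pi^\sharp(B^\sharp\pi^\sharp)^n$ is skew. So $\pi_t$ is a bivector, polynomial in $t$ at each order in $\hbar$. In this section $\{\,,\}$, $X_f$ and $Q$ refer to $\pi_t$.

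From $\dot\pi_t^\sharp=-\pi_t^\sharp B^\sharp\pi_t^\sharp$ we get $\dot\pi_t(df,dg)=B(X_f,X_g)$. Let $v_\alpha=-\pi_t^\sharp\theta_\alpha$, so that $v_\alpha f=\theta_\alpha(X_f)$. Let $S=\frac12[\pi_t,\pi_t]$ be the Jacobiator, so that $[X_f,X_g]=X_{\{f,g\}}+S(df,dg,\cdot)$. The usual formula for $d\theta_\alpha$ gives
$$B(X_f,X_g)=\{f,v_\alpha g\}+\{v_\alpha f,g\}-v_\alpha\{f,g\}-S(df,dg,\theta_\alpha).$$
In other words, $\dot\pi_t=-\mathcal L_{v_\alpha}\pi_t-i_{\theta_\alpha}S$. Hence
$$\dot S=[\pi_t,\dot\pi_t]=-\mathcal L_{v_\alpha}S-[\pi_t,i_{\theta_\alpha}S].$$
The right side is linear in $S$ and raises the order in $\hbar$. Since $S=0$ at $t=0$, induction on the order gives $S=0$ for all $t$. Thus $\pi_t$ is Poisson, and
$$\dot\pi_t=-\mathcal L_{v_\alpha}\pi_t,\qquad v_\alpha-v_\beta=X_{c_{\alpha\beta}}.\tag{4}$$

Let $*_t=*_{\pi_t}$. For open $U\subset M$, give $C^\infty(U\times[0,1])[[\hbar]]$ the product $*$ that equals $*_t$ at time $t$. Define
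$$D_\alpha=\partial_t+Q(v_\alpha),\qquad h_{\alpha\beta}=Q(c_{\alpha\beta}).$$
The $t$-derivative of $*_t$ is $Q(\dot\pi_t)$. So (4) and (2) say that $D_\alpha$ is a derivation:
$$D_\alpha(a*b)=D_\alpha a*b+a*D_\alpha b.\tag{5}$$
Moreover,
$$D_\alpha-D_\beta=[h_{\alpha\beta},\,\cdot\,]_*,\qquad h_{\alpha\beta}+h_{\beta\gamma}=h_{\alpha\gamma}+z_{\alpha\beta\gamma}.\tag{6}$$
The first identity follows from (4) and (1). The second follows from (3), because $Q$ fixes constants by unitality.

### Step 2. The Leibniz rule

By (6), the following two expressions agree on $U_\alpha\cap U_\beta$:
$$D_{\alpha\beta}\,a:=D_\beta a+h_{\alpha\beta}*a=D_\alpha a+a*h_{\alpha\beta}.\tag{7}$$
We have $D_{\alpha\beta}=\partial_t+c_{\alpha\beta}+R_t$, where $R_t=O(\hbar)$ is a series of differential operators along $M$. The problem $D_{\alpha\beta}a=0$, $a(1)=f$ is therefore equivalent to
$$a(t)=e^{(1-t)c_{\alpha\beta}}f+\int_t^1e^{(r-t)c_{\alpha\beta}}R_r\,a(r)\,dr .$$
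This has a unique solution, found order by order in $\hbar$. Put
$$P_{\alpha\beta}f=a(0).$$
Then $P_{\alpha\beta}$ is a series of differential operators, and $P_{\alpha\beta}f\equiv g_{\alpha\beta}f \pmod\hbar$. Also $P_{\alpha\alpha}1=1$, since $D_{\alpha\alpha}=D_\alpha$ kills $1$.

**Key Lemma.** *On $U_\alpha\cap U_\beta\cap U_\gamma$,*
$$P_{\alpha\beta}f*_0P_{\beta\gamma}g=P_{\alpha\gamma}(f*_1g).\tag{8}$$

*Proof.* Write $z=z_{\alpha\beta\gamma}$. Use the first form of (7) for $D_{\alpha\beta}$ and the second for $D_{\beta\gamma}$. Then (5) and (6) give
$$
\begin{aligned}
D_{\alpha\beta}a*b+a*D_{\beta\gamma}b
&=D_\beta(a*b)+h_{\alpha\beta}*a*b+a*b*h_{\beta\gamma}\\
&=D_\gamma(a*b)+(h_{\alpha\beta}+h_{\beta\gamma})*a*b\\
&=(D_{\alpha\gamma}+z)(a*b).
\end{aligned}\tag{9}
$$
Let $a$ and $b$ be the solutions defining $P_{\alpha\beta}f$ and $P_{\beta\gamma}g$. By (9), $D_{\alpha\gamma}$ kills $e^{tz}\,a*b$. Since $e^z=1$, this element equals $f*_1g$ at $t=1$. At $t=0$ it equals $P_{\alpha\beta}f*_0P_{\beta\gamma}g$. ∎

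### Step 3. The bimodule

Put $G_{\alpha\beta}=P_{\alpha\beta}1$. As special cases of (8),
$$G_{\alpha\beta}*_0G_{\beta\gamma}=G_{\alpha\gamma},\qquad P_{\alpha\alpha}f*_0G_{\alpha\beta}=P_{\alpha\beta}f=G_{\alpha\beta}*_0P_{\beta\beta}f.\tag{10}$$
Take a partition of unity $(\chi_\gamma)$ subordinate to the cover. For a section $s$ of $L[[\hbar]]$ over an open subset of $U_\alpha$, set
$$J_\alpha s=\sum_\gamma G_{\alpha\gamma}*_0(\chi_\gamma s_\gamma),$$
with each term extended by zero. Then $J_\alpha$ is a series of differential operators with $J_\alpha s\equiv s_\alpha\pmod\hbar$, so it is invertible. By (10), $J_\alpha s=G_{\alpha\beta}*_0J_\beta s$ on overlaps.

Define
$$f\cdot s\cdot g=J_\alpha^{-1}\big(P_{\alpha\alpha}f*_0J_\alpha s*_0g\big)\qquad\text{on }U_\alpha .\tag{11}$$
This is independent of $\alpha$, because (10) gives
$$G_{\alpha\beta}*_0\big(P_{\beta\beta}f*_0J_\beta s*_0g\big)=P_{\alpha\alpha}f*_0J_\alpha s*_0g .$$
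By (8), $P_{\alpha\alpha}$ is a unital homomorphism from $*_1$ to $*_0$. So (11) makes $\Gamma(L)[[\hbar]]$ a $(*_1,*_0)$-bimodule. Both actions reduce to multiplication modulo $\hbar$.

Let $\varphi$ be an endomorphism of the right module. Modulo $\hbar$ it is a $C^\infty(M)$-linear endomorphism of $\Gamma(L)$, hence multiplication by a unique function $f_0$. Then $\hbar^{-1}(\varphi-f_0\,\cdot\,)$ is again an endomorphism of the right module. Iterating, we find that $\varphi$ is the left action of a unique series $\sum_n\hbar^nf_n$.

Therefore $\Phi_L[*_0]=[*_1]$, which proves Theorem A for every local unital $\mathcal K$. ∎

## 3. The Kontsevich–Dolgushev morphism is local and unital

The proof in [BDW] needs these two properties as well. There locality is used tacitly, and unitality is Proposition 2.3, whose verification is left to the reader. We include the verification.

**The construction** ([D1]; [D2, §5.2]; [D3]). Consider forms on $M$ with values in fibrewise polyvector fields, or fibrewise polydifferential operators, on the formal neighbourhood of the zero section of $TM$. A torsion-free connection gives three maps of sheaves:

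- a Fedosov differential $\mathsf D$, locally $d+[\mu,\cdot\,]$, where $\mu$ is a 1-form with values in fibrewise vector fields;
- an identification $\tau$ of polyvector fields, and of polydifferential operators, on $M$ with the $\mathsf D$-flat 0-forms, satisfying $\tau(1)=1$;
- a contracting homotopy $H$ for $\mathsf D$ in positive form degree.

These data may depend on $\hbar$. Let $K$ be Kontsevich's morphism for $\mathbb R^d$, applied fibrewise. One starts with the $L_\infty$-morphism
$$F_n(u_1,\dots,u_n)=\sum_{k\ge0}\frac1{k!}K_{k+n}(\mu,\dots,\mu,\tau u_1,\dots,\tau u_n).\tag{12}$$

For $n=1,2,\dots$ and $q=\dim M,\dots,1$, one then removes the $q$-form part $F_n^q$ of the current $F_n$. This is done by the time-one flow of
$$F'=d\xi+[F,\xi]$$
in the convolution Lie algebra, where $\xi$ has the single component $\xi_n=-H\circ F_n^q$. On arguments $u_1,\dots,u_r$, the right side is a signed sum of terms
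$$(\mathsf D+\partial^{\rm Hoch})\,\xi(u_1,\dots,u_r),\qquad \xi([u_a,u_b],\dots),\qquad [F(u_I),\xi(u_{I^c})],\tag{13}$$
where $I$ is a nonempty proper subset of $\{1,\dots,r\}$.

Only the $F_m$ with $m<r$ occur in (13), so the flow is computed by induction on $r$. Each $F_r$ is changed by finitely many of these flows. The end result is $\tau\circ\mathcal K$.

**Locality.** Every operation above is a map of sheaves. Hence so is each $\mathcal K_n$.

**Unitality.** Consider a Kontsevich graph contributing to $K_n(\dots,1)$, with $n\ge2$. The vertex carrying $1$ has no outgoing edge. If it has an incoming edge, the constant is differentiated. Otherwise the vertex is isolated, and the weight vanishes because the top-degree weight form does not involve its position. So $K$ is unital, and (12) satisfies
$$F_1(1)=1,\qquad F_n(\dots,1)=0\quad(n\ge2).\tag{14}$$

Suppose (14) holds before one of the flows. Since $q>0$, the map $\xi$ vanishes whenever an argument is $1$. The element $1$ is central among polyvector fields and among normalized cochains. By induction on $r$, every term in (13) therefore vanishes along the flow when some $u_a=1$. Thus (14) is preserved, and $\mathcal K$ is unital. ∎

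This completes the proof of Theorem A.

## 4. A complement: the Fedosov class

Step 1 also gives a short proof of the second theorem of [BDW], which was conjectured by Chervov and Rybnikov. In this section $\mathcal K$ is the usual Kontsevich–Dolgushev morphism, built from a connection that does not depend on $\hbar$. Its homotopy class is independent of that connection [KS].

**Theorem B** ([BDW, Theorem 4.1]). *Let $\pi=\hbar\pi_1+\hbar^2\pi_2+\cdots$ be a formal Poisson structure with $\pi_1$ nondegenerate. Define the closed form $\omega=\hbar^{-1}\omega_{-1}+\omega_0+\cdots$ by $\omega^\sharp=(\pi^\sharp)^{-1}$. Then the Fedosov class of $*_\pi$ is $[\omega]$.*

We use the published description of the Fedosov class as Deligne's class ([De], [GR], [N, §4]). It makes no reference to formality. We identify the class of a closed form $B$ with the Čech class of the constants $z_{\alpha\beta\gamma}$ obtained as in (3). Neumaier's symplectic form and class are the negatives of ours.

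**Deligne–Gutt–Rawnsley–Neumaier.** *Let $*=\sum_r\hbar^rC_r$ be a star product with $C_1(f,g)=\frac12\pi_1(df,dg)$. Its Fedosov class $\mathrm{cl}(*)\in\hbar^{-1}[\omega_{-1}]+H^2(M,\mathbb C)[[\hbar]]$ has the following properties.*

*(a) Let $E_\alpha=\hbar\partial_\hbar+Y_\alpha+O(\hbar)$ be derivations of $*$ on $U_\alpha$, where $Y_\alpha$ is a vector field and the remainder is a series of differential operators. Suppose $E_\alpha-E_\beta=[h_{\alpha\beta},\cdot\,]_*$ with $h_{\alpha\beta}\in\hbar^{-1}C^\infty(U_\alpha\cap U_\beta)[[\hbar]]$. Then $h_{\alpha\beta}+h_{\beta\gamma}-h_{\alpha\gamma}$ represents $\hbar\partial_\hbar\mathrm{cl}(*)$.*

*(b) If $C_2(f,g)-C_2(g,f)=\rho(\pi_1^\sharp df,\pi_1^\sharp dg)$ for a closed 2-form $\rho$, then the coefficient of $\hbar^0$ in $\mathrm{cl}(*)$ is $[\rho]$.*

We also need a known symmetry property; see [DES, Appendix A]. We give a proof for completeness.

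**Parity Lemma.** *For a bivector $u$, the cochain $\mathcal K_1(u)$ is skew and $\mathcal K_2(u,u)$ is symmetric.*

*Proof.* The formula
$$C^\dagger(a_1,\dots,a_m)=(-1)^{(m-1)(m-2)/2}\,C(a_m,\dots,a_1)$$
defines an involution of the Hochschild dg Lie algebra of a commutative algebra. On $m$-vector fields it is multiplication by $(-1)^{m-1}$.

Consider Kontsevich's configuration space with $n$ interior points and $m$ boundary points. Reflect it by $w\mapsto-\bar w$ and renumber the boundary points. This changes the orientation by $(-1)^{n-1+m+m(m-1)/2}$ and negates each of the $2n+m-2$ angle forms. Hence reversing the arguments of the $m$-cochain $K_n(u_1,\dots,u_n)$ multiplies it by $(-1)^{n-1+m(m-1)/2}$. The degrees of the $u_a$ add up to $2n+m-2$, so
$$K_n(u_1,\dots,u_n)^\dagger=(-1)^{n+m}K_n(u_1,\dots,u_n)=K_n(u_1^\dagger,\dots,u_n^\dagger).$$

The involution fixes $\mu$ and commutes with $\tau$, $\mathsf D$ and $H$. So equivariance passes through (12) and (13) to $\mathcal K$. Since $u^\dagger=-u$ for a bivector, the lemma follows. ∎

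*Proof of Theorem B.* Put $B=\hbar\partial_\hbar\omega$. Choose $\theta_\alpha$, $c_{\alpha\beta}$ and $z_{\alpha\beta\gamma}$ as in (3), now as series starting at $\hbar^{-1}$ and with no integrality condition. Differentiating $\pi^\sharp=(\omega^\sharp)^{-1}$ gives
$$\hbar\partial_\hbar\pi^\sharp=-\pi^\sharp B^\sharp\pi^\sharp .$$
Since $\mathcal K$ does not depend on $\hbar$, the derivation of (4)–(6) applies with $\hbar\partial_\hbar$ in place of $\partial_t$.

Thus $E_\alpha=\hbar\partial_\hbar-Q(\pi^\sharp\theta_\alpha)$ and $h_{\alpha\beta}=Q(c_{\alpha\beta})$ satisfy the hypotheses of (a), with cocycle $z_{\alpha\beta\gamma}$. Hence
$$\hbar\partial_\hbar\mathrm{cl}(*_\pi)=\hbar\partial_\hbar[\omega].$$

It remains to compare the coefficients of $\hbar^0$. For a bivector $u$, the cochain $\mathcal K_1(u)$ differs from $\frac12u$ by a Hochschild coboundary, which is symmetric. So $\mathcal K_1(u)=\frac12u$ by the Parity Lemma. In particular $C_1=\frac12\pi_1$, and $C_2=\frac12\pi_2+\frac12\mathcal K_2(\pi_1,\pi_1)$.

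The last term is symmetric, and $\pi_2^\sharp=-\pi_1^\sharp\omega_0^\sharp\pi_1^\sharp$. Therefore
$$C_2(f,g)-C_2(g,f)=\pi_2(df,dg)=\omega_0(\pi_1^\sharp df,\pi_1^\sharp dg).$$
By (b), the coefficient of $\hbar^0$ in $\mathrm{cl}(*_\pi)$ is $[\omega_0]$. ∎

## References

[B] H. Bursztyn, *Semiclassical geometry of quantum line bundles and Morita equivalence of star products*, Int. Math. Res. Not. (2002); arXiv:math/0105001.

[BDW] H. Bursztyn, V. Dolgushev, S. Waldmann, *Morita equivalence and characteristic classes of star products*, J. Reine Angew. Math. 662 (2012); arXiv:0909.4259.

[BW1] H. Bursztyn, S. Waldmann, *Deformation quantization of Hermitian vector bundles*, Lett. Math. Phys. 53 (2000).

[BW2] H. Bursztyn, S. Waldmann, *The characteristic classes of Morita equivalent star products on symplectic manifolds*, Comm. Math. Phys. 228 (2002).

[De] P. Deligne, *Déformations de l'algèbre des fonctions d'une variété symplectique: comparaison entre Fedosov et De Wilde, Lecomte*, Selecta Math. 1 (1995).

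[DES] M. Dippell, C. Esposito, J. Schnitzer, *Classification and reduction of homogeneous star products*, arXiv:2507.02820.

[D1] V. Dolgushev, *Covariant and equivariant formality theorems*, Adv. Math. 191 (2005); arXiv:math/0307212.

[D2] V. Dolgushev, *A proof of Tsygan's formality conjecture for an arbitrary smooth manifold*, PhD thesis, MIT; arXiv:math/0504420.

[D3] V. Dolgushev, Erratum to [D2], arXiv:math/0703113.

[GR] S. Gutt, J. Rawnsley, *Equivalence of star products on a symplectic manifold: an introduction to Deligne's Čech cohomology classes*, J. Geom. Phys. 29 (1999).

[JSW1] B. Jurčo, P. Schupp, J. Wess, *Noncommutative gauge theory for Poisson manifolds*, Nucl. Phys. B 584 (2000).

[JSW2] B. Jurčo, P. Schupp, J. Wess, *Noncommutative line bundle and Morita equivalence*, Lett. Math. Phys. 61 (2002); arXiv:hep-th/0106110.

[K1] M. Kontsevich, *Deformation quantization of Poisson manifolds*, Lett. Math. Phys. 66 (2003); arXiv:q-alg/9709040.

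[K2] M. Kontsevich, *Deformation quantization of algebraic varieties*, Lett. Math. Phys. 56 (2001).

[KS] A. Kraft, J. Schnitzer, *The homotopy class of twisted $L_\infty$-morphisms*, arXiv:2102.10645.

[N] N. Neumaier, *Local $\nu$-Euler derivations and Deligne's characteristic class of Fedosov star products and star products of special type*, Comm. Math. Phys. 230 (2002); arXiv:math/9905176.

[S] P. Ševera, *Quantization of Poisson families and of twisted Poisson structures*, Lett. Math. Phys. 63 (2003); arXiv:math/0205294.

[SW] P. Ševera, A. Weinstein, *Poisson geometry with a 3-form background*, Prog. Theor. Phys. Suppl. 144 (2001).

[W] S. Waldmann, *Morita equivalence of Fedosov star products and deformed Hermitian vector bundles*, Lett. Math. Phys. 60 (2002); arXiv:math/0201181.
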